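\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{amssymb, amsthm, mathtools}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theor1}{Theorem 1}
\newtheorem*{theor2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Juf}{J_{\rm uf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\PSpec}{P.Spec}
\DeclareMathOperator{\PPrim}{P.Prim}
\DeclareMathOperator{\Newt}{Newt}

\begin{document}
\title[Prime spectra of quantum cluster algebras]{Prime spectra of quantum cluster algebras of finite type and their semiclassical limits}
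\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodearl conjectured that the prime and primitive spectra of a generic quantized coordinate ring are homeomorphic to the Poisson prime and Poisson primitive spectra of its semiclassical limit.
We prove this for quantum cluster algebras of finite type with arbitrary geometric coefficients, any subset of which may be left non-invertible.
The homeomorphism is explicit: the prime ideals and the Poisson prime ideals are the same linear subspaces when written in the basis of cluster monomials.
We also show that the statement is false for noetherian quantum cluster algebras in general, by an acyclic example of affine type $\widetilde{A}_2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The orbit method predicts that the primitive ideals of a quantized algebra are governed by the Poisson geometry of its semiclassical limit.
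For quantized coordinate rings of semisimple groups, this program was started by Hodges--Levasseur \cite{HL}, and the primitive ideals were classified and matched with symplectic leaves in subsequent work (see \cite{Jos, Yak}).
Goodearl \cite[Conjecture 9.1]{Goo} conjectured that, for generic quantized coordinate rings in general, the prime and primitive spectra are homeomorphic to their Poisson counterparts.
This was proved for quantum affine spaces and quantum affine toric varieties by Goodearl--Letzter \cite{GL2}, and for quantum $SL_3$ by Fryer \cite{Fry}.
The usual approach divides the spectrum into finitely many strata by a torus action.
Each stratum is easy to describe, and the difficulty is to control inclusions between primes in different strata (see Brown--Goodearl \cite{BG2}).

Many quantized coordinate rings are quantum cluster algebras in the sense of Berenstein--Zelevinsky \cite{BZ}.
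Zwicknagl \cite{Zwi} proposed to extend the orbit method to this setting, and gave evidence by treating certain acyclic cluster algebras whose quantizations have no nonzero prime ideals.
The spectrum is much richer when frozen variables are not inverted, which is the convention needed for examples such as quantum Grassmannians \cite{GrL}.
The purpose of this paper is to settle the problem for all cluster algebras of finite type under any such convention, and to show that it has a negative answer beyond finite type.

We now formulate the results.
Fix a quantum seed and a set of frozen variables to be inverted.
For $v \in \C^\times$, let $\A_v$ be the corresponding quantum cluster algebra over $\C$, where $v$ plays the role of $q^{1/2}$.
Its semiclassical limit is the cluster algebra $\A_1$ with the compatible Poisson bracket.
In finite type, the normalized cluster monomials form a basis of $\A_v$, indexed by a set which does not depend on $v$.
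Matching these bases, we obtain a linear isomorphism $\iota \colon \A_1 \to \A_v$.

\begin{theor1}[see Theorem \ref{t:main}]
Assume that the seed is of finite type and that $v$ is not a root of unity.
Then $P \mapsto \iota(P)$ is a bijection from the Poisson prime ideals of $\A_1$ onto the prime ideals of $\A_v$, and it gives homeomorphisms
\[\PSpec \A_1 \xrightarrow{\sim} \Spec \A_v \quad \text{and} \quad \PPrim \A_1 \xrightarrow{\sim} \Prim \A_v.\]
In addition, every prime ideal of $\A_v$ is completely prime, and $\A_v$ satisfies the Dixmier--Moeglin equivalence.
\end{theor1}

All Dynkin types are allowed, and the frozen rows of the exchange matrix are subject only to the existence of a quantization.
In this generality, there can be infinitely many primes invariant under the torus of cluster gradings (see Example \ref{ex:torus}).
We therefore replace the torus stratification by a stratification indexed by faces of the cone of $g$-vectors.

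\begin{theor2}[see Theorem \ref{t:affine}]
There is an acyclic quantum seed of type $\widetilde{A}_2$ with two frozen variables, one of them inverted, such that for every $v$ which is not a root of unity, $\A_v$ is a noetherian domain and $\Spec \A_v$ is not homeomorphic to $\PSpec \A_1$.
\end{theor2}

Theorem 2 disproves the extension of the conjecture to all noetherian quantum cluster algebras.
It says nothing about quantized coordinate rings of semisimple groups.

Several of our tools are borrowed.
Tropical points and their optimized seeds come from Gross--Hacking--Keel--Kontsevich \cite{GHKK}, and pointed bases from Qin \cite{Qin}.
Reading a quotient by an ideal spanned by basis elements in terms of faces of a cone of leading exponents is a technique used for Richardson varieties by Morier-Genoud \cite{Mor} and, with $g$-vectors, by Fujita \cite{Fuj}.

The sections are arranged in the following way.
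Sections \ref{s:tori} and \ref{s:cluster} collect known facts on quantum tori and on quantum cluster algebras.
Section \ref{s:valuations} studies cluster monomials by means of valuations.
In Section \ref{s:faces}, we attach a family of prime ideals to each face and prove the key step of the classification.
Theorems 1 and 2 are proved in Section \ref{s:main}.

\section{Prime ideals and quantum tori}\label{s:tori}

Here we fix terminology and recall standard facts from \cite{BG1, Goo}.
Throughout, $v \in \C^\times$ is either equal to $1$ or not a root of unity.
In order to treat both cases at once, we adopt the following convention.
\emph{For $v = 1$, all algebras are Poisson algebras; ideals, homomorphisms, and centers are understood in the Poisson sense; a prime ideal is a Poisson ideal which is prime; and a primitive ideal is the largest Poisson ideal in a maximal ideal of the underlying ring.}

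A prime ideal $P$ of a noetherian $\C$-algebra $A$ is \emph{completely prime} if $A/P$ is a domain, and \emph{rational} if the ring of fractions of $A/P$ has center $\C$.
It is \emph{locally closed} if the intersection of the primes strictly containing $P$ is different from $P$.
We say that $A$ satisfies the \emph{Dixmier--Moeglin equivalence} if the locally closed, the primitive, and the rational primes coincide.

\begin{prop}[{see \cite[Chapters 2 and 9]{MR}, \cite[Section II.7]{BG1}, and \cite{Oh}}]\label{p:general}
Let $A$ be a finitely generated noetherian $\C$-algebra which is a domain.
\begin{enumerate}
\item[{\rm (1)}] If the powers of $m \in A \setminus \{0\}$ form an Ore set, then extension and contraction are mutually inverse bijections between the primes of $A$ containing no power of $m$ and the primes of $A[m^{-1}]$.
\item[{\rm (2)}] A locally closed prime is primitive, and a primitive ideal is rational.
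\end{enumerate}
\end{prop}

Let $L$ be a lattice with a skew-symmetric form $\Lambda \colon L \times L \to \Z$.
The \emph{quantum torus} $\T(L)$ is the algebra with basis $\{X^a \mid a \in L\}$ and product
\[X^a X^b = v^{\Lambda(a, b)} X^{a+b}.\]
For $v = 1$, it carries the bracket $\{X^a, X^b\} = \Lambda(a, b) X^{a+b}$.
Set $L^0 \coloneqq \{z \in L \mid \Lambda(z, L) = 0\}$.

\begin{prop}[{see \cite{GL1, GL2}}]\label{p:torus}
The center of $\T(L)$ is the Laurent polynomial ring $\C[L^0]$.
The prime ideals of $\T(L)$ are exactly the ideals $\m \T(L)$, where $\m$ runs over the prime ideals of $\C[L^0]$.
All of them are completely prime.
\end{prop}

\section{Quantum cluster algebras}\label{s:cluster}

\subsection{Basic definitions}

Our conventions are those of \cite{BZ, FZ4}.
Fix finite sets $\Juf \subseteq J$.
The indices in $\Juf$ are called \emph{mutable}, and the others \emph{frozen}.
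Let $\{e_j\}_{j \in J}$ be the standard basis of $\Z^J$, and write $[c]_+ \coloneqq \max\{c, 0\}$, applied to vectors coordinatewise.

A \emph{quantum seed} $t$ consists of an integer $J \times \Juf$ matrix $B_t = (b_{jk})$ with columns $b_k$, a skew-symmetric form $\Lambda_t$ on $\Z^J$ such that
\begin{equation}\label{eq:compatible}
\Lambda_t(b_k, a) = d_k a_k \qquad (k \in \Juf,\ a \in \Z^J)
\end{equation}
for some $d_k \in \Z_{>0}$, and the associated quantum torus $\T_t$ with basis $\{X_t^a\}$.
The condition \eqref{eq:compatible} forces the columns $b_k$ to be linearly independent.
We drop the subscript $t$ when the seed is clear.
The mutation $t' = \mu_k(t)$ at $k \in \Juf$ is a quantum seed in the same skew field of fractions.
It keeps $X^{e_j}$ for $j \neq k$ and replaces $X^{e_k}$ by
\begin{equation}\label{eq:exchange}
X_{t'}^{e_k} = X_t^{-e_k + [-b_k]_+} + X_t^{-e_k + [b_k]_+}.
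\end{equation}
The two exponents differ by $b_k$.
From now on, a seed means a quantum seed in a fixed mutation class, considered up to relabeling.

The elements $X_t^{e_j}$, $j \in J$, are the \emph{cluster variables} of $t$; this includes the frozen ones.
A set of cluster variables is \emph{compatible} if it belongs to one seed.
Let $\Theta$ be the set of \emph{cluster monomials}, that is, of the elements $X_t^a$ with $a_k \geq 0$ for all $k \in \Juf$.
By \cite[Theorem 6.1]{BZ}, seeds, cluster variables, and cluster monomials are indexed in the same way for an indeterminate $v$ and for $v = 1$.
We use this indexing for all $v$ by specialization.

\begin{defi}
Fix a set $C_0$ of frozen variables.
The \emph{quantum cluster algebra} $\A = \A_v$ is the $\C$-algebra generated by all cluster variables and by the inverses of the elements of $C_0$.
We denote by $\Theta^+ \subseteq \Theta$ the set of cluster monomials in which only elements of $C_0$ may have negative exponents.
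\end{defi}

By the Laurent phenomenon \cite[Corollary 5.2]{BZ}, we have $\A \subseteq \T_t$ for every $t$.
For $S \subseteq \Juf$, an \emph{$S$-mutation} is a mutation at an index in $S$.
Declaring all indices outside $S$ to be frozen in a given seed, we obtain a new cluster algebra, which we call the \emph{restriction to $S$}.

\subsection{Cluster monomials and $g$-vectors in finite type}

Until the end of Section \ref{ss:finite}, we assume that the mutation class is of \emph{finite type}, that is, there are only finitely many seeds.
We use the following consequences of the classification \cite{FZ2}.
Finite type is preserved by restriction and by transposing the $\Juf \times \Juf$ part of $B$.
The seeds containing a given compatible set are connected by mutations which keep this set.
Finally, there is a \emph{bipartite} seed, in which each column of the $\Juf \times \Juf$ part of $B$ is either nonnegative or nonpositive.

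\begin{thm}[{see \cite{FZ4, GHKK, Rea} and, for the quantum case, \cite{Tra}}]\label{t:gvectors}
Let $t$ be a seed.
\begin{enumerate}
\item[{\rm (1)}] Each $\theta \in \Theta$ has the form
\begin{equation}\label{eq:pointed}
\theta = \sum_{n \in \Z_{\geq 0}^{\Juf}} c_n X_t^{g + B_t n}, \qquad c_0 = 1,
\end{equation}
where $g = g_t(\theta) \in \Z^J$ does not depend on $v$.
\item[{\rm (2)}] For $t' = \mu_k(t)$, the vector $g' = g_{t'}(\theta)$ is given by
\begin{equation}\label{eq:tropical}
g'_k = -g_k, \qquad g'_j = g_j + [b_{jk}]_+ g_k - b_{jk} \min\{g_k, 0\} \quad (j \neq k).
\end{equation}
\item[{\rm (3)}] The map $g_t \colon \Theta \to \Z^J$ is bijective.
The $g$-vectors of the cluster variables of any seed $s$ form a basis of $\Z^J$.
As $s$ varies, the cones spanned by the $g$-vectors of the cluster monomials of $s$ are the maximal cones of a complete fan in $\R^J$.
\end{enumerate}
\end{thm}

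When $t$ is fixed, we write $\theta_g$ for the cluster monomial with $g$-vector $g$.
Note that $\theta_g^N = \theta_{Ng}$ for $N \geq 0$.
On each cone of the fan, the transition map $g_t \mapsto g_s$ is linear, and it carries $\Lambda_t$ to $\Lambda_s$.
By part (3), the mutable coordinates of any vector in $\R^J$ can be made nonnegative by a sequence of transformations \eqref{eq:tropical}.
Since \eqref{eq:tropical} is linear on each cone, compatible variables are \emph{sign-coherent}: for $k \in \Juf$, the $k$-th coordinates of their $g$-vectors never have opposite signs.

\begin{thm}[{see \cite{GHKK, Qin}}]\label{t:classical}
For $v = 1$, the set $\Theta$ is a basis of the upper cluster algebra $\bigcap_t \T_t$.
\end{thm}

\section{Tropical points and valuations}\label{s:valuations}

The results of this section are variants of standard facts on bases parametrized by tropical points (cf.\ \cite[Section 9]{GHKK} and \cite{Qin}).
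We include proofs, since we need them for a specialized parameter and for non-invertible coefficients.

\subsection{Optimized seeds}

Everything in this subsection is valid for an indeterminate $v$ as well.
For a seed $t$ and $w_t \in \R^J$, the formula
\[w\Bigl(\sum_a c_a X_t^a\Bigr) \coloneqq \min\{\langle w_t, a \rangle \mid c_a \neq 0\}, \qquad w(0) \coloneqq \infty,\]
defines a valuation on $\T_t$, and hence on its skew field of fractions.
We call such a valuation a \emph{tropical point}.

\begin{lem}\label{l:seed}
The notion of tropical point does not depend on $t$, and the rule relating $w_t$ to $w_{t'}$ does not depend on $v$.
\end{lem}

\begin{proof}
Let $t' = \mu_k(t)$ and $x' \coloneqq X_{t'}^{e_k}$.
Up to a power of $x'$, an element of $\T_{t'}$ is a sum $\sum_{i \geq 0} (x')^i f_i$, where the $f_i$ are Laurent polynomials in the other variables.
In $\T_t$, every monomial of $(x')^i f_i$ has $k$-th exponent $-i$.
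Hence the value of the sum is $\min_i \{i\, w(x') + w(f_i)\}$.
The number $w(x')$ is read off from \eqref{eq:exchange}.
\end{proof}

A seed $t$ is \emph{optimized} for $w$ if $\langle w_t, b_k \rangle \geq 0$ for all $k \in \Juf$.
The numbers $y_j \coloneqq \langle w_t, b_j \rangle$ change under $\mu_k$ by
\begin{equation}\label{eq:y}
y'_k = -y_k, \qquad y'_j = y_j + [b_{kj}]_+ y_k - b_{kj} \min\{y_k, 0\} \quad (j \neq k);
\end{equation}
this is the tropicalization of \cite[Proposition 3.9]{FZ4}.
It is the rule \eqref{eq:tropical} for the transposed matrix.
Hence, for any $S \subseteq \Juf$, the numbers $y_k$, $k \in S$, can be made nonnegative by $S$-mutations.
In particular, every tropical point has an optimized seed.

For $f \in \T_t$, let $\Newt_t(f) \subseteq \R^J$ denote its Newton polytope.
We order $\Z^J$ partially by declaring that $g \preceq g + B_t n$ for $n \in \Z_{\geq 0}^{\Juf}$.

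\begin{lem}\label{l:valuation}
Let $w$ be a tropical point, and $f = \sum c_\theta \theta$ a nontrivial linear combination of elements of $\Theta$.
\begin{enumerate}
\item[{\rm (1)}] If $t$ is optimized for $w$, then $w(\theta) = \langle w_t, g_t(\theta) \rangle$ for all $\theta \in \Theta$.
In particular, $w(\theta)$ and the Newton polytopes of $\theta$ do not depend on $v$.
\item[{\rm (2)}] We have $w(f) = \min\{w(\theta) \mid c_\theta \neq 0\}$.
In particular, $f \neq 0$, and $\Newt_t(\theta) \subseteq \Newt_t(f)$ for every seed $t$ whenever $c_\theta \neq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from \eqref{eq:pointed}.
For (2), take an optimized seed.
Among the $\theta$ with $c_\theta \neq 0$ and with the smallest value of $w$, choose one whose $g$-vector $g$ is minimal for $\preceq$.
By \eqref{eq:pointed}, no other summand contains $X^g$, so this monomial occurs in $f$.
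The assertions on Newton polytopes follow by varying $w$.
\end{proof}

\begin{lem}\label{l:support}
Let $S \subseteq \Juf$, and assume that $g_k \geq 0$ for all $k \in S$.
Then, in the expansion \eqref{eq:pointed} of $\theta_g$, we have $c_n = 0$ for every nonzero $n$ supported on $S$.
\end{lem}

\begin{proof}
Choose a tropical point $w$ with $\langle w_t, b_k \rangle = -\epsilon$ for $k \in S$ and $\langle w_t, b_k \rangle = 1$ for $k \in \Juf \setminus S$, where $\epsilon > 0$.
A sequence of $S$-mutations, independent of $\epsilon$, leads to a seed $s$ in which $y_k \geq 0$ for $k \in S$.
By \eqref{eq:y}, the seed $s$ is optimized if $\epsilon$ is small.
The element $X_t^g$ is a cluster monomial of the restriction to $S$, and by \eqref{eq:tropical} it has the same $g$-vector in $s$ as $\theta_g$.
Applying Lemma \ref{l:valuation} (1) to both cluster algebras, we obtain $w(\theta_g) = w(X_t^g)$.
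A term with $n \neq 0$ supported on $S$ would have a smaller value.
\end{proof}

\subsection{Bases and localizations}

\begin{prop}\label{p:basis}
The set $\Theta^+$ is a basis of $\A$.
In every seed, we have
\begin{equation}\label{eq:product}
\theta_g \theta_{g'} \in v^{\Lambda(g, g')} \theta_{g+g'} + \sum_{h \succ g + g'} \C \theta_h.
\end{equation}
\end{prop}

\begin{proof}
First let $v$ be an indeterminate, and put $\Bbbk \coloneqq \Q[v^{\pm 1}]$.
Let $f$ be a product of two cluster monomials, and $\Pi \coloneqq \Newt_t(f)$.
Let $M$ be the $\Bbbk$-module of all elements which are Laurent polynomials over $\Bbbk$ in every seed and are supported on $\Pi$ in the seed $t$.
It is free of finite rank, and specialization embeds $M/(v-1)M$ into the classical upper cluster algebra.
By Theorem \ref{t:classical} and Lemma \ref{l:valuation}, the rank of $M$ is at most the number of $\theta \in \Theta$ with $\Newt_t(\theta) \subseteq \Pi$.
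These $\theta$ belong to $M$ and are linearly independent.
Hence $f$ is a $\Q(v)$-linear combination of them.
The unitriangularity in \eqref{eq:pointed} shows that the coefficients lie in $\Bbbk$ and that the expansion has the form \eqref{eq:product}.
We can now specialize $v$.

For a frozen index $j$, consider the tropical point with $w_t = e_j$.
By \eqref{eq:exchange} and induction, it vanishes on all cluster variables other than $X^{e_j}$.
Hence its value on a cluster monomial is the exponent of $X^{e_j}$.
By Lemma \ref{l:valuation} (2), the span of $\Theta^+$ is closed under multiplication.
\end{proof}

\begin{prop}\label{p:noetherian}
The algebra $\A$ is a finitely generated noetherian domain.
\end{prop}

\begin{proof}
For each seed $t$, choose $u_t \in \Z^J$ with $\langle u_t, b_k \rangle > 0$ for all $k \in \Juf$.
Let $\delta(f)$ be the sum, over the finitely many seeds $t$, of the lengths of the intervals $\langle u_t, \Newt_t(f) \rangle$.
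Then $\delta$ is additive on products.
By Lemma \ref{l:valuation} (2), every $\theta_h$ occurring in \eqref{eq:product} satisfies $\delta(\theta_h) \leq \delta(\theta_g) + \delta(\theta_{g'})$, and the inequality is strict if $h \neq g + g'$.
Thus the spans of the sets $\{\theta \in \Theta^+ \mid \delta(\theta) \leq i\}$, $i \in \Z_{\geq 0}$, form an algebra filtration.
The associated graded algebra is generated by the images of the finitely many generators of $\A$, and these commute up to nonzero scalars.
Hence it is noetherian, and so is $\A$.
\end{proof}

For a compatible set $C \supseteq C_0$, let $m_C \in \Theta^+$ be the normalized product of its elements.
We say that $\theta \in \Theta$ is \emph{compatible with $C$} if it is a cluster monomial of a seed containing $C$.

\begin{lem}\label{l:localization}
For $f \in \A$ and $N \gg 0$, the elements $m_C^N f$ and $f m_C^N$ are linear combinations of elements of $\Theta^+$ compatible with $C$.
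The powers of $m_C$ form an Ore set, and $\A[m_C^{-1}]$ is the quantum cluster algebra obtained by freezing and inverting the variables in $C$.
\end{lem}

\begin{proof}
By Lemma \ref{l:valuation} (2), the $g$-vectors of the cluster monomials occurring in these products lie in $N g_t(m_C) + \Newt_t(f)$.
For large $N$, this set meets only those cones of the $g$-vector fan which contain $g_t(m_C)$.
This proves the first assertion.
The others follow, because a cluster monomial compatible with $C$ commutes with $m_C$ up to a power of $v$.
\end{proof}

\section{Faces and prime ideals}\label{s:faces}

\subsection{Faces attached to tropical points}

\begin{defi}
A tropical point $w$ is \emph{effective} if $w(f) \geq 0$ for all $f \in \A$.
In this case, we set $P_w \coloneqq \{f \in \A \mid w(f) > 0\}$, and denote by $\Delta_w$ the set of cluster variables on which $w$ vanishes.
\end{defi}

Effectivity can be tested on the generators of $\A$, so it does not depend on $v$.
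The zero valuation is effective.
For any effective $w$, the subspace $P_w$ is a completely prime ideal.
By Lemma \ref{l:valuation}, it is spanned by the elements of $\Theta^+$ which involve a variable outside $\Delta_w$.

Fix an effective $w$ and an optimized seed $t$.
We set
\[G_t \coloneqq \{g_t(\theta) \mid \theta \in \Theta^+,\ w(\theta) = 0\}, \qquad S \coloneqq \{k \in \Juf \mid \langle w_t, b_k \rangle = 0\}.\]
Each compatible set $C$ with $C_0 \subseteq C \subseteq \Delta_w$ gives a cone, spanned by the $g$-vectors of the elements of $C$ and of the inverses of the elements of $C_0$.
These cones form a fan.
Let $\Gamma_t$ be its support, so that $G_t = \Gamma_t \cap \Z^J$.
By \eqref{eq:product} and Lemma \ref{l:valuation} (1), the set $G_t$ is closed under addition.
Hence \emph{$\Gamma_t$ is a convex polyhedral cone}, and all maximal cones of this fan have dimension $\dim \Gamma_t$.
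Let $L_t$ be the lattice of integral points in the linear span of $\Gamma_t$.

Keeping only the monomials of value $0$, we obtain a homomorphism
\[\pi \colon \A \to \T_t \quad \text{with} \quad \ker \pi = P_w.\]
By \eqref{eq:y}, an $S$-mutation keeps the seed optimized and does not change $S$.
It does not change $\pi$ either, as a map to the skew field, since the two monomials in \eqref{eq:exchange} have the same value.
For $g \in G_t$, the element $\pi(\theta_g)$ is the part of \eqref{eq:pointed} where $n$ is supported on $S$.
Hence Lemma \ref{l:support} gives
\begin{equation}\label{eq:monomial}
\pi(\theta_g) = X_t^g \quad \text{if } g \in G_t \text{ and } g_k \geq 0 \text{ for all } k \in S.
\end{equation}

\begin{lem}\label{l:wall}
If $k \in S$ and the $k$-th coordinate takes both positive and negative values on $\Gamma_t$, then $b_k \in L_t$.
\end{lem}

\begin{proof}
The map \eqref{eq:tropical} agrees with a linear automorphism $\varphi$ on $\{g_k \geq 0\}$, and with $g \mapsto \varphi(g) - g_k b_k$ on $\{g_k \leq 0\}$.
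It sends $\Gamma_t$ onto the convex cone $\Gamma_{\mu_k(t)}$ of the same dimension.
Hence the images of the two halves of $\Gamma_t$ have the same linear span, and $b_k$ lies in the span of $\varphi(L_t)$.
Since $\varphi(b_k) = b_k$, the claim follows.
\end{proof}

\subsection{Prime ideals attached to a face}

Let $w$ be effective, and $C$ a maximal compatible subset of $\Delta_w$.
After $S$-mutations, we may assume that the optimized seed $t$ satisfies
\[p_k \geq 0 \text{ for all } k \in S, \quad \text{where } p \coloneqq g_t(m_C).\]
For each pair $(w, C)$, we fix such a seed, independently of $v$.
Write $G$, $\Gamma$, $L$ for $G_t$, $\Gamma_t$, $L_t$, and let $L^0$ be the radical of $\Lambda_t$ on $L$.

\begin{prop}\label{p:chart}
The following hold.
\begin{enumerate}
\item[{\rm (1)}] The map $\pi$ extends to a surjection $\A[m_C^{-1}] \to \T(L)$ with kernel $P_w[m_C^{-1}]$.
\item[{\rm (2)}] For $g \in G$, the difference $\pi(\theta_g) - X^g$ is a linear combination of monomials $X^a$ with $\Lambda(a, p) > \Lambda(g, p)$.
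\item[{\rm (3)}] If $z \in L^0$ and $g, g + z \in G$, then $\pi(\theta_{g+z}) = X^z \pi(\theta_g)$.
\end{enumerate}
\end{prop}

\begin{proof}
The $g$-vectors of the elements of $C$ form a basis of $L$.
By sign-coherence, their coordinates in $S$ are nonnegative, so $\pi$ sends these elements to monomials by \eqref{eq:monomial}.
By the maximality of $C$, any other cluster variable compatible with $C$ lies in $P_w$.
Thus (1) follows from Lemma \ref{l:localization}.

Put $S_0 \coloneqq \{k \in S \mid p_k = 0\}$.
By sign-coherence again, the coordinates in $S_0$ vanish on $L$.
Let $X^{g + Bn}$ with $n \neq 0$ occur in $\pi(\theta_g)$.
Then $n$ is supported on $S$, and it is not supported on $S_0$ by Lemma \ref{l:support}.
Hence $\Lambda(Bn, p) = \sum_{k \in S} d_k n_k p_k > 0$, which proves (2).

For (3), intersect $\Gamma$ with the maximal cones of the $g$-vector fan of the restriction to $S$.
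We call the intersections of dimension $\dim \Gamma$ \emph{cells}; they subdivide $\Gamma$.
Each cell comes from a seed $s$ obtained from $t$ by $S$-mutations.
On this cell, the transition map to $s$ is a linear map $\varphi_s$ preserving the skew forms, and the image of the cell is $\{g \in \Gamma_s \mid g_k \geq 0 \text{ for } k \in S\}$.
Applying \eqref{eq:monomial} in the seed $s$, we see that $\pi(\theta_g) = X_s^{\varphi_s(g)}$ for the lattice points $g$ of the cell.
Therefore
\begin{equation}\label{eq:cell}
\pi(\theta_{g+z}) = X_s^{\varphi_s(z)} \pi(\theta_g) \quad \text{if } z \in L^0 \text{ and } g, g+z \text{ lie in the cell}.
\end{equation}

Let $W$ be a common facet of this cell and another one.
In the seed $s$, it is cut out by a coordinate $k \in S$ which vanishes at a relative interior point of $\Gamma_s$ but not on all of $\Gamma_s$.
Such a coordinate takes both signs.
By Lemma \ref{l:wall}, the column $b_k$ of $B_s$ lies in $L_s = \varphi_s(L)$.
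For $z \in L^0$, we deduce from \eqref{eq:compatible} that
\[d_k \, \varphi_s(z)_k = \Lambda_s(b_k, \varphi_s(z)) = 0.\]
Thus $L^0$ is contained in the linear span of $W$.

This has two consequences.
First, each cell is defined inside $\Gamma$ by linear inequalities which are invariant under $L^0$.
So any two points $g, g + z \in G$ lie in a common cell.
Second, each $z \in L^0$ is a difference of two lattice points of $W$.
So by \eqref{eq:cell}, the element $X_s^{\varphi_s(z)}$ is the same for two adjacent cells.
Since $\Gamma$ is convex, it is the same for all cells.
For the cell coming from $t$, which contains the cone of $C$, it equals $X_t^z$.
This proves (3).
\end{proof}

\begin{defi}
For a prime ideal $\m$ of $\C[L^0]$, we set
\[P_v(w, C, \m) \coloneqq \{f \in \A_v \mid \pi(f) \in \m \T(L)\}.\]
\end{defi}

This is a completely prime ideal by Proposition \ref{p:torus}.

\begin{prop}\label{p:formula}
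An element $f = \sum_g c_g \theta_g \in \A_v$ belongs to $P_v(w, C, \m)$ if and only if
\begin{equation}\label{eq:condition}
\sum_{z \in L^0,\ g + z \in G} c_{g+z} X^z \in \m \quad \text{for every } g \in G.
\end{equation}
In particular, $\iota(P_1(w, C, \m)) = P_v(w, C, \m)$.
\end{prop}

\begin{proof}
Choose a set $G' \subseteq G$ of representatives for $G$ modulo $L^0$, and write $f_g \in \C[L^0]$ for the sum in \eqref{eq:condition}.
Changing a representative multiplies $f_g$ by a unit.
Proposition \ref{p:chart} (3) gives
\[\pi(f) = \sum_{g \in G'} f_g \, \pi(\theta_g),\]
so the condition is sufficient.
Suppose that it fails, and choose $g \in G'$ with $f_g \notin \m$ such that $\Lambda(g, p)$ is as small as possible.
The ring $\T(L)/\m\T(L)$ is a free $\C[L^0]/\m$-module graded by $L/L^0$, and the function $\Lambda(\cdot, p)$ descends to $L/L^0$.
By Proposition \ref{p:chart} (2), the component of $\pi(f)$ in degree $g + L^0$ is the class of $f_g X^g$, which is nonzero.
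Finally, the condition \eqref{eq:condition} does not involve $v$.
\end{proof}

\subsection{Prime ideals containing powers of cluster variables}

It remains to see that the construction above produces all primes.
The following proposition is the key step.

\begin{prop}\label{p:key}
Let $P$ be a prime ideal of $\A$ which contains a power of every cluster variable outside $C_0$.
Then there is an effective tropical point $w$ such that $\Delta_w = C_0$ and $P_w \subseteq P$.
\end{prop}

\begin{proof}
Choose an effective $w$ for which $\Delta_w$ is minimal under inclusion.
By Lemma \ref{l:valuation} (2), for large $N$, every cluster monomial occurring in an element of $P_w^N$ has a large value.
It therefore contains a high power of some variable outside $C_0$, and lies in $P$.
Hence $P_w^N \subseteq P$, and $P_w \subseteq P$.
We prove that $\Delta_w = C_0$ in three steps.
Let $\Z^{C_0} \subseteq \Z^J$ be the coordinate sublattice corresponding to $C_0$.

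\smallskip
\emph{Step 1: for every optimized seed $t$, the cone $\Gamma_t$ is a linear subspace.}
Otherwise, $\Gamma_t$ has a facet.
This facet contains the cone of a compatible set $R \subseteq \Delta_w$ of dimension $\dim \Gamma_t - 1$.
That cone lies in exactly one maximal cone, so there is exactly one $x \in \Delta_w \setminus R$ compatible with $R$.
Take a seed containing $R \cup \{x\}$.
In this seed, define a tropical point $w'$ by increasing the value of $x$ from $0$ to a small $\epsilon > 0$ and keeping the other values.

The variables outside $\Delta_w$ still have positive values.
Let $y \in \Delta_w$.
By Lemma \ref{l:localization}, we can write $m_R^N y = f + f'$, where $f$ is a linear combination of elements of $\Theta^+$ in the variables $R \cup \{x\}$, and $f' \in P_w$.
We have $w'(f) \geq 0$, and $w'(f') > 0$ for small $\epsilon$.
Since $w'(m_R) = 0$, it follows that $w'(y) \geq 0$.
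Also, $w'$ vanishes on $C_0 \subseteq R$.
Thus $w'$ is effective and $\Delta_{w'} \subseteq \Delta_w \setminus \{x\}$, which contradicts the choice of $w$.

\smallskip
\emph{Step 2: in every seed, we have $b_k \notin \Z^{C_0}$ for all $k \in \Juf$.}
Suppose that $b_k \in \Z^{C_0}$.
Put $x \coloneqq X^{e_k}$, and write \eqref{eq:exchange} as $x' = X^a + X^{a + b_k}$.
Then $X^{Ne_k + a}$ is $x^{N-1}$ times a unit of $\A$.
Take the least $N \geq 1$ with $x^N \in P$, and put $\alpha \coloneqq \Lambda(e_k, a)$.
The ideal $P$ contains
\begin{align*}
x^N x' &= v^{N\alpha} X^{Ne_k + a} + v^{N(\alpha - d_k)} X^{Ne_k + a + b_k},\\
x' x^N &= v^{-N\alpha} X^{Ne_k + a} + v^{-N(\alpha - d_k)} X^{Ne_k + a + b_k}.
\end{align*}
For $v \neq 1$, the determinant of this system is $v^{Nd_k} - v^{-Nd_k} \neq 0$.
For $v = 1$, we use $x^N x'$ and $\{x^N, x'\}$ instead, and the determinant is $-Nd_k \neq 0$.
In both cases $x^{N-1} \in P$, which is impossible.

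\smallskip
\emph{Step 3: we have $L_t = \Z^{C_0}$.}
After $S$-mutations, we may assume that the restriction of the optimized seed $t$ to $S$ is bipartite.
For $g \in \Z^J$, let $g_S$ denote its part in the coordinates $S$.
By Step 1, we have $G_t = L_t$.
For $g \in L_t \setminus \Z^{C_0}$, the monomial $\theta_g$ involves a variable outside $C_0$, so it is nilpotent modulo $P$.
It follows that
\begin{equation}\label{eq:nonzero}
g_S \neq 0 \quad \text{for all } g \in L_t \setminus \Z^{C_0},
\end{equation}
since otherwise \eqref{eq:monomial} would give $\theta_g \theta_{-g} \equiv 1$ modulo $P_w$.

Call $k \in S$ \emph{active} if the $k$-th coordinate is not identically zero on $L_t$.
For active $k$, Lemma \ref{l:wall} and Step 2 give $b_k \in L_t \setminus \Z^{C_0}$.
In particular, $(b_k)_S \neq 0$, and every index in the support of $(b_k)_S$ is active.

Suppose that $L_t \neq \Z^{C_0}$.
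By \eqref{eq:nonzero}, there is an active index $k$.
Replacing it by a neighbor in $S$ if necessary, we may assume that $(b_k)_S \leq 0$.
Put $g \coloneqq -b_k$, and let $T \neq \emptyset$ be the support of $g_S$.
Since the restricted seed is bipartite, we have $(b_j)_S \geq 0$ and $b_{ij} = 0$ for all $i, j \in T$.
By \eqref{eq:monomial},
\[\pi(\theta_{Ng}) = X^{Ng} \quad (N \geq 1), \qquad \pi(\theta_{b_j}) = X^{b_j} \quad (j \in T).\]
Now mutate once at each index of $T$.
By \eqref{eq:tropical}, the new $g$-vector of $\theta_{-Ng}$ has coordinates $Ng_j$ for $j \in T$ and $0$ for $j \in S \setminus T$.
So $\pi(\theta_{-Ng})$ is a monomial in the new seed.
Rewriting it in the seed $t$ by \eqref{eq:exchange}, we obtain
\[\pi(\theta_{-Ng}) = X^{-Ng} \prod_{j \in T} \prod_{i=1}^{Ng_j} \bigl(1 + v^{r_{ij}} X^{b_j}\bigr)\]
for some integers $r_{ij}$.
Hence
\[\theta_{Ng} \, \theta_{-Ng} \equiv \prod_{j \in T} \prod_{i=1}^{Ng_j} \bigl(1 + v^{r_{ij}} \theta_{b_j}\bigr) \pmod{P}.\]
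Each $j \in T$ is active, so $\theta_{b_j}$ is nilpotent modulo $P$, and the right-hand side is a unit of $\A/P$.
The left-hand side lies in $P$ for large $N$.
This contradiction shows that $L_t = \Z^{C_0}$, that is, $\Delta_w = C_0$.
\end{proof}

\section{Main results}\label{s:main}

\subsection{Finite type}\label{ss:finite}

\begin{thm}\label{t:main}
Assume that the mutation class is of finite type, and let $C_0$ be any set of frozen variables.
\begin{enumerate}
\item[{\rm (1)}] The prime ideals of $\A_v$ are exactly the ideals $P_v(w, C, \m)$.
In particular, they are completely prime.
\item[{\rm (2)}] For $P = P_v(w, C, \m)$, the following are equivalent: $\m$ is maximal; $P$ is locally closed; $P$ is primitive; $P$ is rational.
\item[{\rm (3)}] If $v$ is not a root of unity, then $P \mapsto \iota(P)$ is a homeomorphism $\PSpec \A_1 \to \Spec \A_v$, and it restricts to a homeomorphism $\PPrim \A_1 \to \Prim \A_v$.
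\end{enumerate}
\end{thm}

\begin{proof}
Let $P$ be a prime ideal of $\A$.
Choose a compatible set $C \supseteq C_0$ which is maximal with the property that $P$ contains no power of $m_C$.
By Propositions \ref{p:general} (1) and \ref{p:noetherian}, $P$ is the contraction of a prime ideal $P'$ of $\A' \coloneqq \A[m_C^{-1}]$.
By Lemma \ref{l:localization}, $\A'$ is a quantum cluster algebra of finite type whose set of inverted frozen variables is $C$.
Each cluster variable $y \notin C$ of $\A'$ is compatible with $C$, so a power of $y$ lies in $P'$ by the maximality of $C$.

Apply Proposition \ref{p:key} to $\A'$ and $P'$.
The resulting valuation $w$ is a tropical point for $\A$ by Lemma \ref{l:seed}, and it is effective because $\A \subseteq \A'$.
The set $C$ is a maximal compatible subset of $\Delta_w$, and $P'$ contains $P_w[m_C^{-1}]$.
By Propositions \ref{p:chart} (1) and \ref{p:torus}, $P'$ is the preimage of $\m\T(L)$ for some prime $\m$ of $\C[L^0]$.
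This proves (1).

If $\m$ is maximal, then $\A'/P' \simeq \T(L)/\m\T(L)$ has no nonzero prime ideals.
Hence every prime strictly containing $P$ contains a power of $m_C$, and thus $m_C$ itself by (1).
So $P$ is locally closed.
If $\m$ is not maximal, then $\C[L^0]/\m \neq \C$ is central in the ring of fractions of $\A/P$, so $P$ is not rational.
Together with Proposition \ref{p:general} (2), this proves (2).

Parts (1) and (2) hold both for $v = 1$ and for $v$ not a root of unity, with the same set of triples $(w, C, \m)$.
By Proposition \ref{p:formula}, the linear isomorphism $\iota$ therefore induces a bijection on prime ideals which matches the primitive ones.
This bijection and its inverse preserve inclusions.
In both spectra, the closed sets are the finite unions of the sets $\{Q \mid Q \supseteq P\}$ with $P$ prime.
Indeed, the algebras are noetherian, and the minimal primes over a Poisson ideal are Poisson.
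This proves (3).
\end{proof}

\begin{ex}\label{ex:torus}
Consider the cluster algebra of type $A_1 \times A_1$ with frozen variables $f_1, f_2, c$ and with classical exchange relations
\[x x' = f_1 + f_2, \qquad y y' = f_1 + c f_2.\]
Its exchange matrix has full rank, so it admits a quantization.
Let $C_0 = \{c\}$.
The tropical point given by $w(x) = w(y) = 1$, $w(f_1) = w(f_2) = 2$, and $w(c) = 0$ is effective, and $\A/P_w = \C[c^{\pm 1}]$.
The variable $c$ has degree $0$ in every grading for which the cluster variables are homogeneous.
Hence the infinitely many primes $P_w + (c - \alpha)$, $\alpha \in \C^\times$, are all invariant under the torus of these gradings.
\end{ex}

\subsection{A counterexample of affine type}

Let $\Juf = \{0, 1, 2\}$ and $J = \{0, 1, 2, a, c\}$.
We write $u_0, u_1, u_2, a, c$ for the initial cluster variables, and take $C_0 = \{a\}$.
Define the columns of $B$ by
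\[b_0 = e_a + e_c - e_1 - e_2, \qquad b_1 = e_0 - e_2 - e_a, \qquad b_2 = e_0 + e_1 - e_c,\]
and the form $\Lambda$ by
\[\Lambda(e_0, e_1) = 0, \quad \Lambda(e_0, e_2) = \Lambda(e_1, e_2) = 1, \quad \Lambda(e_a, e_k) = (-1)^k \ \ (k \in \Juf), \quad \Lambda(e_c, \cdot) = 0.\]
Then \eqref{eq:compatible} holds with $d_k = 2$, and the mutable part of $B$ is the acyclic quiver of type $\widetilde{A}_2$.

\begin{thm}\label{t:affine}
If $v$ is not a root of unity, then $\A_v$ is a finitely generated noetherian domain, and $\Spec \A_v$ is not homeomorphic to $\PSpec \A_1$.
\end{thm}

\begin{proof}
This is the cluster algebra of an annulus with two marked points on one boundary component and one on the other, where one boundary variable is set equal to $1$ (see \cite{FST, Mul}).
Its mutable variables are $u_n$, $n \in \Z$, and two further variables $x, y$.
The classical exchange relations include $u_{-1} u_2 = u_0 u_1 + c$ and
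\[x u_n = u_{n-1} + a u_{n+1} \quad (n \text{ odd}), \qquad y u_n = a u_{n-1} + u_{n+1} \quad (n \text{ even}).\]
The quantum relations differ from these only by powers of $v$.
Hence $\A_v$ and $\A_1$ are generated by $a^{\pm 1}, x, y, u_0, u_1$.
By \eqref{eq:exchange}, we have
\[x = X^{e_0 - e_1} + X^{e_2 + e_a - e_1}, \qquad y = X^{e_1 - e_0} + X^{e_a + e_1 - e_2} + X^{e_a + e_c - e_0 - e_2}.\]
Put $q \coloneqq v^2$.
Multiplying out, we obtain
\begin{equation}\label{eq:xy}
xy = 1 + q^{-1} a \Omega + q^{-2} a^2, \qquad yx = 1 + q a \Omega + q^2 a^2,
\end{equation}
where
\[\Omega \coloneqq X^{e_0 - e_2} + X^{e_2 - e_0} + X^{e_c - e_1 - e_2} + X^{e_a + e_c - e_0 - e_1}.\]
In the same way, we find that $u_0$ commutes with $u_1$ and $x$, that $u_1$ commutes with $y$, and that
\begin{gather*}
ax = q^2 xa, \qquad ay = q^{-2} ya, \qquad a u_0 = q u_0 a, \qquad a u_1 = q^{-1} u_1 a,\\
q x u_1 - q^{-1} u_1 x = (q - q^{-1}) u_0, \qquad q u_0 y - q^{-1} y u_0 = (q - q^{-1}) u_1,\\
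q xy - q^{-1} yx = (q - q^{-1})(1 - a^2).
\end{gather*}
Filter $\A_v$ by giving $a^{\pm 1}$ degree $0$ and the other four generators degree $1$.
In the associated graded algebra, the generators commute up to nonzero scalars.
Hence $\A_v$ is noetherian.
It is a domain, being a subalgebra of a quantum torus.

We compare the primes which lie at the top of a chain $P_0 \subsetneq \cdots \subsetneq P_4$ of primes.
Their number is a topological invariant of the spectrum.

The algebra $\A_1$ is an affine domain of dimension $5$.
So for such a Poisson prime $P_4$, the quotient $\A_1/P_4$ has dimension at most $1$, and its bracket is zero.
We have
\[\{a, x\} = 2ax, \quad \{a, y\} = -2ay, \quad \{a, u_0\} = a u_0, \quad \{a, u_1\} = -a u_1, \quad \{x, y\} = 2(1 - a^2 - xy).\]
Hence $P_4$ contains $x, y, u_0, u_1$, and $a^2 - 1$.
There are at most two such primes.

To treat $\A_v$, use the grading in which $u_0, u_1, u_2$ have degree $1$, $c$ has degree $2$, and $a$ has degree $0$.
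The elements of positive degree span an ideal $I$, and $\A_v = U \oplus I$, where $U$ is the subalgebra generated by $a^{\pm 1}, x, y$.
By the relations above, there is a surjection $U_q(\mathfrak{sl}_2) \to U$ given by
\[K \mapsto a, \qquad E \mapsto x, \qquad F \mapsto -q^{-1}(q - q^{-1})^{-2} a^{-1} y.\]
By \eqref{eq:xy}, it sends the Casimir element to a nonzero multiple of $\Omega$.
Recall that the nonzero primes of $U_q(\mathfrak{sl}_2)$ are the ideals generated by the Casimir element minus a scalar, and the annihilators of the finite-dimensional simple modules (see \cite{Bav}).
Each ideal of the second kind strictly contains one of the first kind.

All elements of $\A_v$ are polynomial in $c$ in the initial seed.
Let $Q$ be the kernel of the homomorphism setting $c = 0$ there.
It is a homogeneous completely prime ideal with $c \in Q$ and $u_0 \notin Q$.
Modulo $Q$, the element $\Omega$ becomes $X^{e_0 - e_2} + X^{e_2 - e_0}$, which is not a scalar.
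Hence the kernel of $U_q(\mathfrak{sl}_2) \to \A_v/Q$, which is a prime ideal, must be zero.
It follows that $U \simeq U_q(\mathfrak{sl}_2)$ and $Q \cap U = 0$, so that $Q \subsetneq I$.

Now let $M \subseteq U$ be the annihilator of a finite-dimensional simple module, on which $\Omega$ acts by a scalar $\lambda$.
Then
\[0 \subsetneq Q \subsetneq I \subsetneq I + (\Omega - \lambda) U \subsetneq I + M\]
is a chain of primes of $\A_v$.
There are infinitely many choices of $M$, so the two spectra are not homeomorphic.
\end{proof}

\begin{rem}
Most of the primes $I + M$ are not completely prime.
Thus the complete primeness in Theorem \ref{t:main} (1) also fails in type $\widetilde{A}_2$.
\end{rem}

\end{document}
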